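\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sixth-power bounds for $k$-configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a subset of $[N]$ of density $\alpha$ contains $k$ distinct integers along with all their pairwise means as soon as $\log N\ge (k\log(2/\alpha))^{6+o(1)}$. For fixed $\alpha$, it suffices that $\log N\ge k^{5+o(1)}$. The first bound of this type, due to Beker, had exponent $68$ in $k$, which Zhi lowered to $36$. The main new ingredient is a counting lemma which needs only upper bounds on local densities, and only to precision of order $1/k$.
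\end{abstract}

\section{Introduction}

Erdős and Moser \cite{erdos} asked for the largest $\varphi(n)$ such that every set $A$ of $n$ integers has a subset of size $\varphi(n)$ in which no two different elements sum to an element of $A$. Ruzsa \cite{ruzsa} showed that $\varphi(n)\le\exp(O(\sqrt{\log n}))$. Sudakov, Szemerédi and Vu \cite{ssv} proved that $\varphi(n)/\log n\to\infty$, and Sanders \cite{sanders-em} obtained $\varphi(n)\ge(\log n)^{1+\Omega(1)}$.

The argument of \cite{ssv} leads to the pattern studied here. The \emph{$k$-configuration} generated by $x_1,\dots,x_k$ consists of the elements $(x_i+x_j)/2$ with $1\le i\le j\le k$. It is \emph{non-degenerate} if the $x_i$ are distinct. We write $F(\alpha,k)$ for the least integer such that, whenever $N\ge F(\alpha,k)$, every subset of $[N]$ of density at least $\alpha$ contains a non-degenerate $k$-configuration.

In \cite{ssv}, this function was bounded by means of Szemerédi's theorem. Dousse \cite{dousse} and Shao \cite{shao} used Fourier analysis instead, the latter obtaining $\log F(\alpha,k)\le(2/\alpha)^{O(k^2)}$. Using the methods of Kelley and Meka \cite{km} and the graph counting lemma of Filmus, Hatami, Hosseini and Kelman \cite{fhhk}, Beker \cite{beker} proved that
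\[\log F(\alpha,k)\ll k^{68}\log(2/\alpha)^{16}.\]
Zhi \cite{zhi} has refined this argument, reducing the exponent of $k$ to $36+o(1)$ and keeping the exponent $16$ for fixed $k$. We improve both exponents. Put
\[\Phi(\alpha,k)=k^5\min(k,\alpha^{-2})\,L^6\log^6(kL),\qquad\text{where } L=\log(2k/\alpha).\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $\alpha\in(0,1]$, $k\ge2$ and $N\ge\exp(C\Phi(\alpha,k))$, every subset of $[N]$ of density at least $\alpha$ contains a non-degenerate $k$-configuration. In particular,
\[\log F(\alpha,k)\le(k\log(2/\alpha))^{6+o(1)}\qquad\text{and}\qquad \log F(\alpha,k)\ll_\alpha k^5\log^{12}(2k),\]
where the $o(1)$ term tends to zero as $k\log(2/\alpha)\to\infty$.
\end{theorem}

For each fixed $k$, a set with no non-degenerate $k$-configuration thus has density at most $\exp(-(\log N)^{1/6-o(1)})$. This is the exponent obtained by Raghavan \cite{raghavan} for three-term progressions, the case $k=2$. In the other direction, $\log F(\alpha,2)\gg\log^2(2/\alpha)$ by \cite{behrend}, and $\log F(\alpha_0,k)\gg k$ for some $\alpha_0>0$ by \cite{green}. It is natural to expect that the true exponent of $k$ is $1$. We do not prove this; Remark \ref{rem:losses} lists where our powers of $k$ arise.

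Beker's reduction gives the following consequence, previously obtained for $c<1/68$ in \cite{beker} and for $c<1/36$ in \cite{zhi}.

\begin{corollary}\label{cor:em}
If $c<1/6$, then $\varphi(n)\ge(\log n)^{1+c}$ for all sufficiently large $n$.
\end{corollary}

The counting lemmas in \cite{fhhk,beker,zhi} treat the edges of $K_k$ one at a time, and those in \cite{beker,zhi} lead to density increments as small as $1+\Omega(k^{-4})$. We add one vertex at a time and allow a relative error of order $1/k$ in the edge density of each common neighbourhood. To bound this density from below, we regard the common neighbourhood as a random set and condition on its containing a number of random points. This is an $L^2$ form of the pinning argument of Montanari \cite{montanari} and of Raghavendra and Tan \cite{rt}.

The second ingredient is an inverse theorem in which the rank added to the Bohr set is proportional to the density gained. The idea of charging costs to gains also appears in \cite{zhi}. Our inverse theorem rests on the sifting argument of \cite{km} and on Croot--Sisask almost-periodicity \cite{cs}, in the sharper form found by Fei \cite{fei}; see Hosseini, Kelley and Lovett \cite{hkl} for closely related bounds.

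Section \ref{sec:count} contains the counting lemma, Section \ref{sec:main} the proof of Theorem \ref{thm:main}, and Section \ref{sec:em} the deduction of Corollary \ref{cor:em}. The almost-periodicity result that we need is proved in Appendix \ref{app:ap}. Apart from textbook inequalities, the proof of Theorem \ref{thm:main} assumes only the facts about Bohr sets recalled in Appendix \ref{app:bohr}.

\bigskip
\noindent\textbf{Notational conventions.} Implied constants are absolute unless a subscript says otherwise. For functions on a finite set, $\E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to the uniform probability measure. Other expectations are written $\bE$. Throughout, $G$ is a finite abelian group of odd order. For $X\subseteq G$, we write $2\cdot X=\{2x:x\in X\}$, and $nX$ is the $n$-fold sumset. Probability measures on $G$ are functions with sum $1$, $\mu_X$ is the uniform measure on $X$, and $\tau*\tau'$ is the law of the sum of independent samples from $\tau$ and $\tau'$. For $H\colon G\to\mathbb R$ we put
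\[H[\tau]=\sum_xH(x)\tau(x),\qquad H_X(y)=\E_{x\in X}H(y+x),\]
so that $H_X[\tau]=H[\tau*\mu_X]$.

\section{A counting lemma with precision $1/k$}\label{sec:count}

Let $Y,U$ be finite non-empty sets and let $W\colon Y\times U\to\{0,\alpha^{-1}\}$. For non-empty $S\subseteq Y$, let $W_S(v)=\E_{y\in S}W(y,v)$. We call $W$ \emph{$(s,p,M)$-bounded} if $\|W_S\|_p\le M$ for every $S\subseteq Y$ of density at least $e^{-s}$. This section is devoted to the following result.

\begin{theorem}\label{thm:count}
There are absolute constants $c\in(0,1/10]$ and $C\ge1$ with the following property. Let $k\ge2$ and $\alpha\in(0,1]$, and put
\[L=\log(2k/\alpha),\qquad \eps=c/k,\qquad p=\lceil Ck\log(2k)\rceil.\]
Let $A,U_0,Y\subseteq G$ be non-empty, with $0\in Y=-Y$, and suppose that $U=U_0+Y$ has size at most $2|U_0|$. Put $f=\alpha^{-1}1_A$, and define $W(u,v)=f(u+v)$ on $U\times U$ and $W'(y,v)=f(2y+2v)$ on $Y\times U$. Suppose that
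\begin{equation}\label{eq:means}
\E W\ge1-\eps,\qquad \E_{u\in U_0}f(2u)\ge1/2,
\end{equation}
and that at least one of the following holds:
\begin{itemize}
\item[(a)] $W$ and $W'$ are $(C\alpha^{-1}k^2L^2,p,1+\eps)$-bounded;
\item[(b)] $W$ and $W'$ are $(Ck^2L^2,p,1+\eps)$-bounded, and $W$ is $(Ck^5L^2,2,2)$-bounded.
\end{itemize}
Then at least $e^{-2k^2L}|U_0|^k$ tuples $(u_1,\dots,u_k)\in U_0^k$ satisfy $u_i+u_j\in A$ for all $i\le j$.
\end{theorem}

The proof needs three lemmas. The first bounds the number of complete bipartite subgraphs.

\begin{lemma}\label{lem:grid}
Let $W\colon Y\times U\to\{0,\alpha^{-1}\}$ be $(s,p,M)$-bounded, where $s\ge q\log(1/\alpha)$. For $w\in U^j$ put $N_j(w)=\E_{y\in Y}\prod_{i\le j}W(y,w_i)$. Then $\|N_q\|_p^p\le(M^p+1)^q$.
\end{lemma}

\begin{proof}
Let $j<q$, and let $S(w)\subseteq Y$ be the set on which the product is non-zero. Then
\[\|N_{j+1}\|_p^p=\E_{w\in U^j}N_j(w)^p\|W_{S(w)}\|_p^p.\]
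The tuples for which $S(w)$ has density below $e^{-s}$ contribute at most $(\alpha^{-j-1}e^{-s})^p\le1$. The others contribute at most $M^p\|N_j\|_p^p$. The claim follows by induction.
\end{proof}

Let $\xi\colon U\to[0,\infty)$ be a random function with finitely many possible values. For $w\in U^j$ put $\Psi_j(w)=\bE\prod_{i\le j}\xi(w_i)$. If $\xi_1,\dots,\xi_r$ are independent copies of $\xi$, then
\begin{equation}\label{eq:overlap}
\|\Psi_j\|_r^r=\bE\Bigl(\E_{v\in U}\xi_1(v)\cdots\xi_r(v)\Bigr)^j.
\end{equation}
We call $\xi$ \emph{$(q,r,M)$-spread} if $\|\Psi_q\|_r\le M^q$. By \eqref{eq:overlap}, this implies $\|\Psi_j\|_r\le M^j$ for all $j\le q$. For $W\colon U\times U\to\mathbb R$, we write $W(g,h)=\E_{u,v}W(u,v)g(u)h(v)$, and we use the grid semi-norm given by
\[\|W\|_{U(2,n)}^{2n}=\E_{u,u'}\langle W(u,\cdot),W(u',\cdot)\rangle^n=\E_{w\in U^n}\Bigl(\E_u\prod_{i\le n}W(u,w_i)\Bigr)^2.\]
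The next lemma is the main step. It says that the members of a spread family cannot all span too few edges, even though each of them may be very sparse.

\begin{lemma}\label{lem:pin}
Let $\eps\in(0,1]$ and $K,M\ge1$. Let $n\ge2$ be even, and let $r\ge\max(2,\log(1/\eps))$ and $Q\ge\max(n,K^2\eps^{-2})$ be integers. Suppose that $W\colon U\times U\to[0,\infty)$ satisfies
\begin{equation}\label{eq:cut}
W(g,h)\ge\E g\E h-\eps\qquad\text{for all }g,h\colon U\to[0,1],
\end{equation}
and that $W=W_1+W_2$ with $\|W_1\|_2\le K$ and $\|W_2\|_{U(2,n)}\le\eps$. Let $(\xi,\zeta)$ be a random pair of functions $U\to[0,e^n]$, always satisfying $\E\xi=\E\zeta=1$, such that each of $\xi,\zeta$ is $(2Q,r,M)$-spread. Then $W(\xi,\zeta)\ge1-O(M^4\eps)$ with positive probability.
\end{lemma}

\begin{proof}
We first deal with $W_2$, as in \cite{klm,fhhk}. Expanding the power and applying the Cauchy--Schwarz inequality gives
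\[\bE\E_u\Bigl(\E_vW_2(u,v)\zeta(v)\Bigr)^n\le M^n\eps^n.\]
So with probability at least $1/2$ we have $\|\E_vW_2(\cdot,v)\zeta(v)\|_n\le2M\eps$. We condition on this event and double $M$, which preserves the hypotheses. Since $\|\xi\|_{n/(n-1)}\le\|\xi\|_\infty^{1/n}\le e$, we now have
\begin{equation}\label{eq:W2}
|W_2(\xi,\zeta')|\ll M\eps\quad\text{for any two possible values $(\xi,\zeta)$, $(\xi',\zeta')$ of the pair.}
\end{equation}

Let $\chi$ be the function on $U\sqcup U$ that equals $\xi$ on the first copy of $U$ and $\zeta$ on the second. It is $(2Q,r,M)$-spread, by \eqref{eq:overlap} and Minkowski's inequality. From now on $\Psi_j$ refers to $\chi$. Let $\chi'$ be an independent copy, and put
\[m_j=\bE\langle\chi,\chi'\rangle^j=\|\Psi_j\|_2^2,\qquad b_j=m_{j+1}/m_j.\]
By the Cauchy--Schwarz inequality, $1\le b_0\le b_1\le\cdots$. Also $b_Q^Q\le m_{2Q}\le M^{4Q}$. Hence we can fix $j<Q$ with $b_{j+1}-b_j\le M^4/Q$.

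Reweight the law of $(\chi,\chi')$ by $\langle\chi,\chi'\rangle^j/m_j$. Under the new law, $\langle\chi,\chi'\rangle$ has variance $b_j(b_{j+1}-b_j)\le M^8/Q$. This law can also be generated in two steps. First choose $w\in(U\sqcup U)^j$ with density $\Psi_j(w)^2/m_j$. Then choose $\chi,\chi'$ independently from the original law reweighted by $\prod_i\chi(w_i)/\Psi_j(w)$. Write $\bE_w$ for expectation given $w$, and put
\[\bar\chi_w=\bE_w\chi,\quad g_w=\bE_w\xi,\quad h_w=\bE_w\zeta,\quad C_w(u,v)=\bE_w\xi(u)\zeta(v)-g_w(u)h_w(v).\]
Since $C_w$ is one of the four blocks of the covariance kernel of $\chi$,
\[\tfrac14\|C_w\|_2^2\le\bE_w\langle\chi-\bar\chi_w,\chi'-\bar\chi_w\rangle^2\le\mathrm{Var}_w\langle\chi,\chi'\rangle.\]
The second inequality holds because $\langle\chi-\bar\chi_w,\chi'-\bar\chi_w\rangle$ is orthogonal to every function of $\chi$ alone or of $\chi'$ alone. Thus $\|C_w\|_2^2$ has mean at most $4M^8/Q$.

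Next, \eqref{eq:overlap} and Jensen's inequality, applied to the law given $w$, show that
\[\Psi_j(w)^r\|\bar\chi_w\|_r^{rQ}\le\E_{w'}\Psi_{j+Q}(w,w')^r.\]
So the function $w\mapsto\Psi_j(w)\|\bar\chi_w\|_r^Q$ has $L^r$-norm, and hence $L^2$-norm, at most $M^{2Q}$. As $m_j\ge1$, it follows that $\|\bar\chi_w\|_r$ has mean at most $M^2$ for our random $w$. By Markov's inequality, we can fix $w$ with
\[\|C_w\|_2\le4M^4Q^{-1/2},\qquad \|g_w\|_r,\|h_w\|_r\le8M^2.\]

Truncating $g_w$ and $h_w$ at height $M'=8eM^2$ lowers their means by at most $M'e^{-r}\le M'\eps$. Since $W\ge0$, \eqref{eq:cut} gives $W(g_w,h_w)\ge1-O(M^4\eps)$. Finally,
\[\bE_wW(\xi,\zeta)=W(g_w,h_w)+\langle W_1,C_w\rangle+\langle W_2,C_w\rangle.\]
The second term is $O(KM^4Q^{-1/2})=O(M^4\eps)$, and the third is $O(M\eps)$ by \eqref{eq:W2}.
\end{proof}

For large $\alpha$ we will take $W_1=W$. For small $\alpha$ we use the following lemma, which combines the positivity argument of \cite{km} with a decomposition in the spirit of \cite{afklm}.

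\begin{lemma}\label{lem:decomp}
Let $\eps\in(0,1]$ and let $n\ge2$ be even. Suppose that $W\colon U\times U\to\{0,\alpha^{-1}\}$ is $(s,2,2)$-bounded, where $s\ge C_0n\eps^{-4}\log(2/(\alpha\eps))$ and $C_0$ is a large absolute constant. Then $W=W_1+W_2$ with $\|W_1\|_2\le3$ and $\|W_2\|_{U(2,n)}\le\eps$.
\end{lemma}

\begin{proof}
Write $W^u=W(u,\cdot)$, and put
\[\delta=\eps^2/50,\qquad l_0=\lceil4n/\delta\rceil,\qquad D=l_0\log(2/(\alpha\delta)),\qquad \eta=\delta/(2D).\]
We claim that every $R\subseteq U$ of density at least $\alpha^2$ has a non-empty subset $S$ whose rows can be written as $W^u=W_1^u+W_2^u$ with
\begin{equation}\label{eq:piece}
\E_{u\in S}\|W_1^u\|_2^2\le5,\qquad\E_{u,u'\in S}\langle W_2^u,W_2^{u'}\rangle^n\le\eps^{2n}.
\end{equation}
Given this, remove such sets from $U$ until the remainder has density below $\alpha^2$, and put $W_1^u=W^u$ on the remainder. Then $\|W_1\|_2^2\le6$. The bound on $W_2$ follows from the triangle inequality, since $\|W_2\|_{U(2,n)}^n=\|\E_u(W_2^u)^{\otimes n}\|_2$.

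To prove the claim, choose $S\subseteq R$ of density at least $e^{-s}$ in $U$ so as to maximise
\[\|W_S\|_2^2+\eta\log(|S|/|U|),\]
and let $m=\|W_S\|_2^2\le4$. Comparison with $R$ gives $\log(|U|/|S|)\le4/\eta+2\log(1/\alpha)\le s-D$. Hence $\|W_T\|_2^2\le m+\delta/2$ whenever $T\subseteq S$ and $|T|\ge e^{-D}|S|$. Moreover,
\begin{equation}\label{eq:mindeg}
\langle W^u,W_S\rangle\ge m-\eta/2\qquad(u\in S).
\end{equation}
This is trivial if $|S|=1$. Otherwise, deleting $u$ from $S$ increases $\|W_S\|_2^2$ by at least $2(m-\langle W^u,W_S\rangle)/(|S|-1)$ and decreases $\log|S|$ by at most $1/(|S|-1)$, so \eqref{eq:mindeg} follows from maximality.

Let $\Gamma(u,u')=\langle W^u,W^{u'}\rangle$ on $S\times S$. For $w\in U^j$, let $T(w)$ be the set of $u\in S$ with $W(u,w_i)\ne0$ for all $i$. For $j<l_0$, splitting according to whether $|T(w)|\ge e^{-D}|S|$ gives
\[\E\Gamma^{j+1}=\E_{w\in U^j}\alpha^{-2j}\frac{|T(w)|^2}{|S|^2}\|W_{T(w)}\|_2^2\le(m+\delta/2)\E\Gamma^j+(\delta/2)^{j+1}.\]
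Thus $\E\Gamma^j\le(m+\delta)^j$ for all $j\le l_0$. If $m\le\delta$, then \eqref{eq:piece} holds with $W_1^u=0$.

If $m>\delta$, let $W_1^u$ be the orthogonal projection of $W^u$ onto the span of $W_S$. Then $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_i$ is the Gram kernel of the rows $W_i^u$. Products of Gram kernels are positive semidefinite, so $\E\Gamma_1^i\Gamma_2^j\ge0$ for all $i,j\ge0$. As $\Gamma_1$ has rank one,
\[\E_{u\in S}\|W_1^u\|_2^2=\|\Gamma_1\|_2\le\|\Gamma\|_2\le5.\]
By \eqref{eq:mindeg}, $\Gamma_1\ge m-\delta/2$ everywhere. Put $l=\lceil nm/\delta\rceil\le l_0$. Keeping one term of the binomial expansion of $\E(\Gamma_1+\Gamma_2)^l$ gives
\[\binom ln(m-\delta/2)^{l-n}\E\Gamma_2^n\le(m+\delta)^l.\]
Therefore $\E\Gamma_2^n\le(\delta/m)^n(2m)^n(1+3\delta/m)^{nm/\delta}\le(2e^3\delta)^n\le\eps^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We take $c$ small, and then $C$ large in terms of $c$. Put $r=\lceil\log(1/\eps)\rceil$ and $n=2\lceil kL\rceil$, so that $p\ge\max(kr,1/\eps)$. In case (a), take $W_1=W$, $W_2=0$ and $K=(2/\alpha)^{1/2}$. In case (b), take the decomposition from Lemma \ref{lem:decomp} and $K=3$. Put $Q=\lceil K^2\eps^{-2}L\rceil$ and $q=2Q$. In both cases, $W$ and $W'$ are $(qL,p,1+\eps)$-bounded. By Lemma \ref{lem:grid} with exponent $kr$, the associated functions $N_q,N_q'$ satisfy
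\begin{equation}\label{eq:N}
\|N_q\|_{kr},\ \|N'_q\|_{kr}\le(2e)^{q/k}.
\end{equation}

Let $S,T\subseteq U$ have densities $a,b$. If $a\ge e^{-qL}$, then Hölder's inequality gives
\[W(1_S,1_T)\le(1+\eps)ab^{1-1/p}\le(1+\eps)(ab+1/p)\le ab+3\eps.\]
For smaller $a$, the last bound is trivial. Applying it to the pairs $(U\setminus S,U)$ and $(S,U\setminus T)$ and using \eqref{eq:means}, we get $W(1_S,1_T)\ge ab-7\eps$. By bilinearity, \eqref{eq:cut} holds with $7\eps$ in place of $\eps$.

For $x\in U_0^i$ and $v\in G$, put
\[g_x(v)=1_{U_0}(v)f(2v)\prod_{j\le i}f(x_j+v),\qquad Z(x)=\E_{v\in U}g_x(v).\]
Let $\mathcal X_i$ be the set of $x\in U_0^i$ such that $x_j+x_l\in A$ for all $j\le l$ and $Z(x)\ge\frac14(1-\frac1{2k})^i$. We show by induction that $|\mathcal X_i|\ge\beta^i|U_0|^i$ for $0\le i\le k$, where $\beta=\alpha^{k+1}/(64k)$. This suffices, since $2/\beta\le e^{2kL}$. The empty tuple lies in $\mathcal X_0$ by \eqref{eq:means}.

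Suppose that the bound holds for some $i<k$. For $x\in\mathcal X_i$ we have $Z(x)\ge1/8$, so $h_x=g_x/Z(x)$ is at most $8\alpha^{-k}\le e^n$. Call $x$ \emph{bad} if $W(h_x,h_x)<1-\frac1{4k}$, and suppose that at least half of $\mathcal X_i$ is bad. Choose a bad $x$ and an element $y\in Y$ uniformly and independently, and put
\[\xi(v)=h_x(v+y),\qquad\zeta(v)=h_x(v-y).\]
These functions are supported in $U$, have mean $1$ there, and have the same law. Since $W(u,v)$ depends only on $u+v$, we have $W(\xi,\zeta)=W(h_x,h_x)$. Moreover,
\[\xi(v)\le8W'(y,v)\prod_{j\le i}W(x_j+y,v),\]
and the law of $(y,x_1+y,\dots,x_i+y)$ is at most $2(2/\beta)^k\le e^q$ times the uniform law on $Y\times U^i$. Hence $\Psi_q\le(8e)^qN_q'N_q^i$. By \eqref{eq:N} and Hölder's inequality, $\xi$ and $\zeta$ are $(q,r,16e^2)$-spread. Lemma \ref{lem:pin} now produces a bad $x$ with $W(h_x,h_x)\ge1-O(\eps)$, which is absurd if $c$ is small.

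So at least half of the $x\in\mathcal X_i$ are not bad. For such an $x$, sample $u\in U$ with density $h_x$. The ratio $Z(x,u)/Z(x)$ is at most $\alpha^{-1}$ and has mean $W(h_x,h_x)\ge1-\frac1{4k}$. It is therefore at least $1-\frac1{2k}$ with probability at least $\alpha/(4k)$. Thus there are at least $\alpha^{k+1}|U|/(32k)$ elements $u$ with $(x,u)\in\mathcal X_{i+1}$, which completes the induction.
\end{proof}

\section{Bounds for sets free of $k$-configurations}\label{sec:main}

We prove Theorem \ref{thm:main} in the following more general form.

\begin{theorem}\label{thm:groups}
Let $G$ be a finite abelian group of odd order, let $k\ge2$, and let $A\subseteq G$ have density at least $\alpha>0$. Then the proportion of tuples in $G^k$ which generate a $k$-configuration in $A$ is at least $\exp(-O(k\Phi(\alpha,k)))$. If all these configurations are degenerate, then $|G|\le\exp(O(\Phi(\alpha,k)))$.
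\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:groups}]
The image of the set in $\mathbb Z/(2N+1)\mathbb Z$ has density at least $\alpha/3$, and $\Phi(\alpha/3,k)\ll\Phi(\alpha,k)$. For $x,y,z\in[N]$, the congruence $x+y\equiv2z\pmod{2N+1}$ forces $x+y=2z$. So configurations in the image lift to the integers.
\end{proof}

\noindent\textbf{Outline of the argument.} If a boundedness hypothesis of Theorem \ref{thm:count} fails, then $\|f_S\|_p$ is too large for some set $S$ that is not too small. We must turn this into a density increment on a Bohr set. For bounded functions, we apply almost-periodicity at a sequence of precisions, each application using the upper bound left by the previous one. For sparse $A$, we first replace $f$ by a bounded function. This step is more expensive, but it can fail only if the density of $A$ doubles, so its cost is paid rarely.

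\medskip
Let $B$ be a Bohr set of rank $d$ and width $\rho$ (see Appendix \ref{app:bohr}), and let $\Lambda\ge1$. A function $H\colon G\to[0,\infty)$ has a \emph{$(\phi,\Lambda)$-increment over $B$} if there are $\theta\in[\phi,1]$ and a regular Bohr set $V$ such that
\[\|H_V\|_\infty\ge1+\theta,\qquad\operatorname{rank}V\le d+\theta\Lambda,\qquad\operatorname{width}V\ge\rho(2d\Lambda)^{-O(1)}.\]
The constant in the exponent is absolute, but may differ between statements.

\begin{proposition}\label{prop:inc}
Let $k\ge2$, let $B$ be a regular Bohr set of rank $d$ and width $\rho$, and let $A\subseteq G$ satisfy $|A\cap B|=\alpha|B|>0$. Put $f=\alpha^{-1}1_A$ and $L=\log(2k/\alpha)$. Then one of the following holds.
\begin{itemize}
\item[(i)] There are $x\in G$ and a dilate $U_0$ of $B$, of width $\gg\rho/(kd)$, such that at least $e^{-2k^2L}|U_0|^k$ tuples $u\in U_0^k$ satisfy $x+u_i+u_j\in A$ for all $i\le j$.
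\item[(ii)] $f$ has a $(\phi,\Lambda)$-increment over $B$, where $\phi\asymp1/k$ and $\Lambda\asymp k^4\min(k,\alpha^{-2})L^4\log^5(2k)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:groups} assuming Proposition \ref{prop:inc}]
Start with $B=G$, a regular Bohr set of rank $1$ and width $2$. Whenever (ii) holds, replace $B$ by $V$, and translate $A$ so that its density in the new Bohr set is larger by a factor of at least $1+\theta$. The values of $L$ and $\Lambda$ given by the initial $\alpha$ are upper bounds at all stages, so we use them throughout.

The product of the factors $1+\theta$ is at most $1/\alpha$, so $\sum\theta\ll L$. Hence there are $O(kL)$ steps, and all ranks are $O(\Lambda L)$. Each step multiplies the width by at least $(kL)^{-O(1)}$. We therefore reach case (i), and by \eqref{eq:size},
\[\log(|G|/|U_0|)\ll\Lambda L\cdot kL\log(kL)\ll\Phi(\alpha,k).\]
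For each tuple in (i), the elements $x+2u_i$ generate a $k$-configuration in a fixed translate of $A$. This proves the first claim. At most $k^2|U_0|^{k-1}$ tuples have a repeated entry. So if all configurations are degenerate, then $|U_0|\le k^2e^{2k^2L}$, and the second claim follows.
\end{proof}

We turn to the inverse theorem. A probability measure $\tau$ has \emph{deficiency at most $t$ over $B$} if
\[\|\tau\|_\infty\,|\supp\tau+B|\le e^t.\]
The deficiency of a set $S$ is that of $\mu_S$, namely $\log(|S+B|/|S|)$. Shrinking $B$ does not increase deficiencies. We will use the following observation twice. The measure $\mu_S$ is a convex combination of the uniform measures on the \emph{pieces} $S\cap(y+B)$, with weights $|S\cap(y+B)|/(|S||B|)$. If $S$ has deficiency at most $s$ over $B$, then
\begin{equation}\label{eq:pieces}
\text{the pieces of size less than $\eta e^{-s}|B|$ have total weight at most $\eta$.}
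\end{equation}

The almost-periodicity result that we use is as follows. Note that $\lambda$ and $V$ do not depend on $h$ or $\tau$, and that square roots appear in (i) and (iii).

\begin{lemma}\label{lem:ap}
Let $B$ be a Bohr set of rank $d$ and width $\rho$, over which all deficiencies are taken. Let $\kappa\in(0,1]$ and $s,t,r\ge1$, with $r\ge\log(1/\kappa)$, and let $X$ be a set of deficiency at most $s$. Then there are a probability measure $\lambda$ and a regular Bohr set $V\subseteq B$, of rank at most $d+O(str\kappa^{-2})$ and width at least $\rho(2dstr/\kappa)^{-O(1)}$, such that the following hold for all $h\colon G\to[0,1]$ and all probability measures $\tau$.
\begin{itemize}
\item[(i)] If $\tau$ has deficiency at most $t$, then $\bigl|h[\tau*\mu_X]^{1/2}-h[\tau*\mu_X*\lambda]^{1/2}\bigr|\le\kappa$.
\item[(ii)] If $\tau$ has deficiency at most $r$, then $\bigl|h[\tau*\lambda]-h[\tau*\lambda*\mu_V]\bigr|\le\kappa^2$.
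\item[(iii)] If $\tau$ has deficiency at most $t$ and $P=\tau*\mu_X$ has deficiency at most $r$, then
\[\bigl|h[P]^{1/2}-h[P*\mu_V]^{1/2}\bigr|\le3\kappa.\]
In particular, $P$ and $P*\mu_V$ are at total variation distance at most $6\kappa$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:ap}. We first apply it to bounded functions. A single application would add rank of order $\phi^{-2}$ in return for a gain of $\phi$. The next lemma adds the same rank per \emph{unit} of gain.

\begin{lemma}\label{lem:scales}
Let $K\ge1$, $\phi\in(0,1]$ and $s,t\ge\log(3K/\phi)$. Let $S$ and $\tau$ have deficiencies at most $s$ and $t$ over a Bohr set $B$. If $H\colon G\to[0,K]$ satisfies $H[\tau*\mu_S]\ge1+4\phi$, then $H$ has a $(\phi,\Lambda)$-increment over $B$ with $\Lambda\asymp Kst^2\phi^{-2}\log^2(2/\phi)$.
\end{lemma}

\begin{proof}
Let $B'=B_\nu$ be regular, with $\nu\in[1/4,1/2]$, and let $B''$ be a narrow dilate of $B'$. By \eqref{eq:pieces} with $\eta=\phi/K$, there is a piece $X=S\cap(y+B')$ of size at least $\eta e^{-s}|B'|$ such that $P=\tau*\mu_X$ satisfies $H[P]\ge1+3\phi$. Over $B''$, the set $X$ has deficiency at most $2s$, and both $\tau$ and $P$ have deficiency at most $t$.

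Let $J=\lfloor\log_2(1/\phi)\rfloor$ and $\delta=\phi/(6J+6)$. For $0\le j\le J$, put $\theta_j=2^{-j}$ and $\kappa_j=\delta(K\theta_j)^{-1/2}$. Lemma \ref{lem:ap}(iii), with $r\asymp t$, gives a Bohr set $V_j$ of rank at most $d+\theta_j\Lambda$, where $d$ is the rank of $B$, such that
\begin{equation}\label{eq:hel}
\bigl|h[P]^{1/2}-h_{V_j}[P]^{1/2}\bigr|\le\kappa_j\qquad\text{for all }h\colon G\to[0,1].
\end{equation}
Its width satisfies the required bound. We are therefore done unless $H_{V_j}\le1+\theta_j$ everywhere for each $j$, so assume this. Define $H^{(0)}=H_{V_0}$, $H^{(j)}=(H^{(j-1)})_{V_j}$ and $a_j=H^{(j)}[P]$. Since averaging operators commute, $H^{(j)}\le1+\theta_j$.

Taking $h=H/K$ in \eqref{eq:hel} and using $a_0\le2$, we get $a_0\ge H[P]-4\delta$. Now let $j\ge1$, and suppose that $a_{j-1}\ge1$. The function $h=(1+\theta_{j-1}-H^{(j-1)})/2$ takes values in $[0,1]$, and $h[P]\le\theta_j$. So \eqref{eq:hel} gives
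\[\tfrac12(a_{j-1}-a_j)=h_{V_j}[P]-h[P]\le2\kappa_j\theta_j^{1/2}+\kappa_j^2\le3\delta.\]
By induction, $a_j\ge1+3\phi-6(j+1)\delta\ge1+2\phi$ for all $j\le J$. This contradicts $a_J\le1+\theta_J<1+2\phi$.
\end{proof}

The next lemma supplies a bounded substitute for $f$, valid on every translate of a given Bohr set.

\begin{lemma}\label{lem:model}
Let $f=\alpha^{-1}1_A$, where $\alpha\in(0,1]$. Let $\delta\in(0,1]$ and $s\ge L\ge\log(3/(\alpha\delta))$, and let $S$ have deficiency at most $s$ over a regular Bohr set $V$. Then either $f$ has a $(1,\Lambda)$-increment over $V$ with $\Lambda\asymp sL^2\delta^{-2}$, or there is $\tilde f\colon G\to[0,4]$ such that
\[\E_{x\in x_0+V}|f_S(x)-\tilde f_S(x)|\le54\delta\qquad\text{for every }x_0\in G.\]
\end{lemma}

\begin{proof}
Choose $V_1,V_2,V_3$ so that each term of the sequence $V,V_1,V_2,V_3$ is a narrow dilate of the one before. We may assume that the averages of $f$ over all translates of the Bohr sets in this proof are at most $2$, as otherwise we have the increment. Put $A_y=A\cap(y+V_1)$. Then $|A_y|\le2\alpha|V_1|$ and $f=(\alpha|V_1|)^{-1}\sum_y1_{A_y}$.

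If $|A_y|<\delta\alpha|V_1|$, put $g^y=0$. Otherwise $|A_y+V_2+V_3|\le2|V_1|\le e^L|A_y|$. In that case, apply Lemma \ref{lem:ap} over $V_3$ to $X=A_y$, with $(L,2s,L,\delta)$ in place of $(s,t,r,\kappa)$. Call the resulting Bohr set $V^y$, and put $g^y=(1_{A_y})_{V^y}$. Each $g^y$ is at most $2\alpha$ and is supported in $y+V_1+V_3$. Hence $\tilde f=(\alpha|V_1|)^{-1}\sum_yg^y$ is at most $4$.

Let $T=S\cap(z+V_2)$ have size at least $\delta e^{-s}|V_2|$. Over $V_3$, the measure $\tau=\mu_{-T}$ has deficiency at most $2s$. If $A_y$ is of the second kind, then $\tau*\mu_{A_y}$ has deficiency at most $L$. So by Lemma \ref{lem:ap}(iii), or trivially if $A_y$ is of the first kind,
\[\sum_x\bigl|(1_{A_y}-g^y)_T(x)\bigr|\le24\delta\alpha|V_1|.\]
The function being summed vanishes on $x_0+V$ unless $y\in x_0+z+V+3V_1$, and there are at most $2|V|$ such $y$. Thus $|f_T-\tilde f_T|$ has average at most $48\delta$ on $x_0+V$. For the smaller pieces of $S$ this average is at most $2+4$, and these pieces have total weight at most $\delta$ by \eqref{eq:pieces}.
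\end{proof}

We can now prove the inverse theorem.

\begin{proposition}\label{prop:inverse}
Let $f=\alpha^{-1}1_A$, where $\alpha\in(0,1]$. Let $\phi\in(0,1/20]$, let $p\ge1/\phi$ be an integer, and let $s\ge L\ge\log(1/(\alpha\phi))$. Let $D$ be a Bohr set, let $U$ be a non-empty set with $|U+D|\le2|U|$, and let $S$ have deficiency at most $s$ over $D$. If $\|f_S\|_{L^p(U)}\ge1+20\phi$, then $f$ has a $(\phi,\Lambda)$-increment over $D$ with
\[\Lambda\asymp sp^2L^2\log^2(2/\phi)\min(p,\alpha^{-1}).\]
\end{proposition}

\begin{proof}
Write $\psi=f_S$. Let $D_1=D_\nu$ be regular, with $\nu\in[1/4,1/2]$. Let $D_2$ be a narrow dilate of $D_1$, and $D_3$ a narrow dilate of $D_2$. Deficiencies are taken over $D_3$. Every Bohr set below comes from $D$ by a bounded number of steps, each of which multiplies the width by at least $(2d\Lambda)^{-O(1)}$, where $d$ is the rank of $D$. So we keep track only of ranks.

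\emph{Step 1: choosing a level set.} The measures $\mu_{y+D_1}*\mu_{D_2}$ with $y\in U+D$ sum to $1$ at every point of $U$. Hence one of them, say $\pi$, satisfies
\[\psi^p[\pi]\ge\tfrac12(1+20\phi)^p\ge1.\]
We have $\pi\le1/|D_1|$, and $\pi$ is supported in $\Omega=y+D_1+D_2$, where $|\Omega+D_3|\le2|D_1|$.

Let $\pi^*$ be the probability measure proportional to $\psi^p\pi$. It gives mass at most $2(1-6\phi)^p<1/2$ to $\{\psi<1+8\phi\}$. Divide the remaining points into the layers $\{1+8\phi'\le\psi<1+16\phi'\}$, where $\phi'\in\{\phi,2\phi,4\phi,\dots\}\cap(0,1]$, omitting the upper bound in the last layer. One of these layers $E$, with parameter $\phi'$, satisfies
\[\pi^*(E)\ge\beta:=(2\log_2(2/\phi))^{-1}\ge\phi.\]
Put $\sigma=p\phi'L\ge L$. On $E$ we have $1+8\phi'\le\psi\le e^{16\phi'L}$, so
\begin{equation}\label{eq:layer}
\pi^*1_E\le e^{16\sigma}/|D_1|.
\end{equation}
In particular, $\pi^*$ conditioned on $E$ has deficiency $O(\sigma)$. If $\alpha^{-1}\le p$, we finish by applying Lemma \ref{lem:scales} to this measure, with $H=f$, $K=\alpha^{-1}$, $t\asymp\sigma$ and $\phi'$ in place of $\phi$. From now on, assume that $\alpha^{-1}>p$.

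\emph{Step 2: sifting.} For $z\in G^p$, let
\[A_z=\{a\in y+D_1:a+z_i\in A\text{ for all }i\},\qquad S_z=\{b\in D_2:b+z_i\in S\text{ for all }i\}.\]
Put $a_z=|A_z|/|D_1|$ and $b_z=|S_z|/|D_2|$, and let $P_z=\mu_{A_z}*\mu_{-S_z}$ when both sets are non-empty. A given pair $(a,b)\in(y+D_1)\times D_2$ lies in $A_z\times S_z$ for exactly $(\alpha|S|\psi(a-b))^p$ values of $z$. Hence
\[\pi^*=\sum_zw_zP_z,\qquad\text{where}\quad w_z=\frac{a_zb_z}{(\alpha|S|)^p\,\psi^p[\pi]}.\]
Call $z$ \emph{good} if
\[a_z\ge\beta\alpha^p/8,\qquad b_z\ge\beta(\alpha e^{-s})^p/8,\qquad P_z(E)\ge\beta/2.\]
We have $\sum_zb_z=|S|^p$, and $b_z>0$ for at most $e^{sp}|S|^p$ values of $z$. So each of the first two conditions fails on a set of weight at most $\beta/8$. Since $\pi^*(E)\ge\beta$, the good $z$ have total weight at least $\beta/4$.

Fix a good $z$. The set $-S_z$ has deficiency $O(ps)$, while $\mu_{A_z}$ and $P_z$ have deficiency $O(pL)$. By Lemma \ref{lem:ap}(iii) with $\kappa=\beta/24$, there is a regular Bohr set $V_z\subseteq D_3$, of rank at most $d+O(sp^3L^2\beta^{-2})$, such that $P_z$ and $P_z*\mu_{V_z}$ are at total variation distance at most $\beta/4$. So there is a probability measure $\tau_z$ with
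\begin{equation}\label{eq:tau}
\tau_z\le(4/\beta)\min(P_z,P_z*\mu_{V_z})1_E.
\end{equation}
Let $\tau$ be the average of the $\tau_z$ over good $z$, with weights proportional to $w_z$. Each $\tau_z$ has deficiency $O(pL)$. On the other hand, $\tau\le(4/\beta)^2\pi^*1_E$, so $\tau$ has deficiency only $O(\sigma)$, by \eqref{eq:layer}.

\emph{Step 3: passing to a bounded function.} Apply Lemma \ref{lem:ap} to $X=S$, with $t\asymp pL$, $r\asymp\sigma$ and $\kappa=\phi'/8$. We obtain $\lambda$ and $V$, independent of $z$, where $V$ has rank at most
\[d+O(spL\sigma/\phi'^2)\le d+O(sp^3L^2).\]
For each good $z$, apply Lemma \ref{lem:model} over $V_z$ with $\delta=\beta\phi/216$, enlarging $s$ and $L$ by constant factors. The rank that this adds is $O(sp^2L^2\beta^{-2})$, so an increment would finish the proof. Otherwise we obtain $\tilde f\colon G\to[0,4]$, depending on $z$. By \eqref{eq:tau}, the function $|\psi-\tilde f_S|$ has mean at most $\phi\le\phi'$ under every translate of $\tau_z$.

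As $\tau_z$ is supported in $E$, it follows that $\tilde f_S[\tau_z]\ge1+7\phi'$. Lemma \ref{lem:ap}(i) with $h=\tilde f/4$ gives $\tilde f_S[\tau_z*\lambda]\ge1+6\phi'$. The function $\psi'=\min(\psi,4)$ is at least $\tilde f_S-|\psi-\tilde f_S|$, so
\[\psi'[\tau_z*\lambda]\ge1+5\phi'.\]
Now $\psi'$ and $\lambda$ do not depend on $z$, so the same bound holds with $\tau$ in place of $\tau_z$. By Lemma \ref{lem:ap}(ii) with $h=\psi'/4$,
\[f_V[\tau*\lambda*\mu_S]=\psi[\tau*\lambda*\mu_V]\ge\psi'[\tau*\lambda*\mu_V]\ge1+4\phi'.\]
Hence some translate $\tau'$ of $\tau$ satisfies $f_V[\tau'*\mu_S]\ge1+4\phi'$.

If $\|f_V\|_\infty\ge2$, we are done. If not, apply Lemma \ref{lem:scales} over $D_3$ to $H=f_V$ and $\tau'$, with $K=2$, $t\asymp\sigma$ and $\phi'$ in place of $\phi$. This gives a $(\phi',O(sp^2L^2\log^2(2/\phi)))$-increment for $f_V$. It is also an increment for $f$, since $\|(f_V)_{V'}\|_\infty\le\|f_{V'}\|_\infty$ for every $V'$.
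\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inc}]
Let $\eps$ and $p$ be as in Theorem \ref{thm:count}, and put $\phi=\eps/20$. We may assume that $p\ge1/\phi$, by taking $C$ large there. Let $U_0$ be a $\phi$-narrow dilate of $B$, let $Y$ be a $\phi$-narrow dilate of $U_0$, and let $D$ be a narrow dilate of $Y$. Put $U=U_0+Y$.

Both $U_0$ and $2\cdot U_0$ are regular Bohr sets of rank $d$. So either (ii) holds, or the two functions
\[x\mapsto\E_{u,v\in U_0}f(x+u+v),\qquad x\mapsto\E_{u\in U_0}f(x+2u)\]
are at most $1+\phi$ everywhere. Each has sum at least $|B|$ over $B+U_0+U_0$, and hence average at least $1-\phi$ there. So at some point $x$ both are at least $1-3\phi$. Translate $A$ so that $x=0$. Since $|U|\le(1+\phi)|U_0|$, the conditions \eqref{eq:means} hold.

If $\alpha^{-2}\le k$, we test hypothesis (a) of Theorem \ref{thm:count}, and otherwise hypothesis (b). If it holds, we obtain (i). If it fails, we apply Proposition \ref{prop:inverse}, as follows. We have $|U+D|\le2|U|$, and a subset $S$ of $U$ or of $Y$ of density at least $e^{-s}$ has deficiency at most $s+1$ over $D$. Thus, if $W$ is not $(s,p,1+\eps)$-bounded, the proposition applies to $S,U,D$. If $W'$ is not, it applies to $2\cdot S,2\cdot U,2\cdot D$. In case (a), the resulting value of $\Lambda$ is
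\[\ll\alpha^{-1}k^2L^2\cdot p^2L^2\log^2(2k)\cdot\alpha^{-1}\ll k^4\alpha^{-2}L^4\log^4(2k),\]
and in case (b) it is
\[\ll k^2L^2\cdot p^3L^2\log^2(2k)\ll k^5L^4\log^5(2k).\]
Finally, if $W$ is not $(Ck^5L^2,2,2)$-bounded in case (b), we apply the proposition with $1/20$ and $20$ in place of $\phi$ and $p$, obtaining $\Lambda\ll k^5L^4$. In all cases (ii) holds.
\end{proof}

\begin{remark}\label{rem:losses}
For fixed $\alpha$, the five powers of $k$ arise as follows. Two come from the deficiency $k^2$ of the sets $S$, two from almost-periodicity at precision $1/k$, and one from shrinking the Bohr set at each of the $O(kL)$ steps. The last loss is absent in $\mathbb F_q^n$ for an odd prime $q$, since a Bohr set of rank $d$ contains a subspace of codimension at most $d$. There the proof shows that a set of density $\alpha$ with no non-degenerate $k$-configuration can exist only if $n\ll k^4\min(k,\alpha^{-2})L^5\log^5(2k)$.
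\end{remark}

\section{The Erdős--Moser problem}\label{sec:em}

\begin{proof}[Proof of Corollary \ref{cor:em}]
The argument in \cite[\S4]{beker} uses bounds for $k$-configurations at just one point. It needs to know that, for odd $N\ge\exp(k^{68+o(1)})$, every subset of $\mathbb Z/N\mathbb Z$ of density $\gg k^{-724}$ contains a non-degenerate $k$-configuration. Theorem \ref{thm:groups} gives this for $N\ge\exp(k^{6+o(1)})$.

Hence \cite[Proposition 4.1]{beker} holds with $6$ in place of $68$. That is, if $k$ is large and the finite sets $X\subseteq Y\subseteq\mathbb Z$ satisfy $|X|\ge\exp(k^{6+o(1)})$ and $|Y|\le(1+k^{-29})|X|$, then $X$ has $k$ elements no two of which sum to an element of $Y$. As in \cite[\S4]{beker}, the iteration of \cite[\S2]{sanders-em} now gives $\varphi(n)\ge(\log n)^{1+1/6-o(1)}$.
\end{proof}

\appendix

\section{Almost-periodicity}\label{app:ap}

Lemma \ref{lem:ap} is a local, variance-sensitive version of the main result of Fei \cite{fei}, which improves on \cite{cs,sanders-br}. The martingale in the proof of (i) and the use of a Bernstein-type inequality in the proof of (ii) are both taken from \cite{fei}. The treatment of the large spectrum follows Chang \cite{chang} and Sanders \cite{sanders-other}.

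\begin{proof}[Proof of Lemma \ref{lem:ap}]
Put $R=\lceil10r\rceil$, $m=\lceil16Rt/\kappa^2\rceil$ and $n=\lceil8ms\rceil+9$. Let $B'$ be a regular dilate of $B$, of width $\rho'\asymp\rho/(nR)$, with $(2nR+1)B'\subseteq B$. Let $z$ be a sum of $n$ independent uniform elements of $B'$, let $x_1,\dots,x_m$ be independent and uniform in $X$, and put $o=(z+x_1,\dots,z+x_m)$. The mutual information of $z$ and $o$ satisfies
\[I(z;o)\le m\log|X+B|-m\log|X|\le ms.\]
Let $(z',x_1',\dots,x_m')$ be a conditionally independent copy of $(z,x_1,\dots,x_m)$ given $o$, and put $\xi=z'-z$. Then $x_l=\xi+x_l'$ for all $l$, and the $x_l'$ are again independent and uniform in $X$. We call $(\xi,(x_l),(x_l'))$ a \emph{step}. Let $\lambda$ be the law of the sum of $R$ independent copies of $\xi$. In what follows, $\Omega=\supp\tau+B$.

\emph{Proof of (i).} Take $y_0$ with law $\tau$, take $R$ independent steps, and put $y_i=y_{i-1}+\xi_i\in\Omega$. Write $g=h_X$, $G_i=\bE g(y_i)$ and $G^*=\max_{0\le i\le R}G_i$, and let
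\[e_i=\frac1m\sum_lh(y_{i-1}+x_{i,l})=\frac1m\sum_lh(y_i+x'_{i,l}).\]
The first expression shows that $\bE e_i=G_{i-1}$. Fix $j\le R$ and a real $\theta$ with $|\theta|\le m$, and consider
\[M=\sum_{i\le j}\Bigl(\theta\bigl(e_i-g(y_i)\bigr)-\frac{\theta^2}{m}g(y_i)\Bigr).\]
Suppose for a moment that $y_j$, rather than $y_0$, is independent of the steps, and that it is uniform in $\Omega$. Then $y_i$ is determined by $y_j$ and the later steps, which are independent of the $x_{i,l}'$. For $|u|\le1$ we have $\E_{x\in X}e^{uh(y+x)}\le\exp((u+u^2)g(y))$. Using the second expression for $e_i$ and revealing the steps in reverse order, we get $\bE e^M\le1$ under this law.

The true joint law of $y_j$ and the steps is at most $\|\tau\|_\infty|\Omega|\le e^t$ times the law just considered. By Jensen's inequality, the true mean of $M$ is at most $t$. Hence
\[\theta(G_0-G_j)\le t+\theta^2RG^*/m.\]
If $G^*\le t/m\le\kappa^2$, then (i) is trivial. Otherwise we may take $\theta=\pm(tm/(RG^*))^{1/2}$, which gives $|G_0-G_j|\le\kappa\sqrt{G^*}/2$ for all $j$. It follows that $G^*-G_j\le\kappa\sqrt{G^*}$, and so $\sqrt{G^*}-\kappa\le\sqrt{G_j}\le\sqrt{G^*}$. The cases $j=0$ and $j=R$ give (i).

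\emph{Construction of $V$.} For a character $\gamma$, put $c_\gamma=\bE(\gamma(z)\mid o)$, so that $\bE\gamma(\xi)=\bE|c_\gamma|^2\in[0,1]$. Let
\[\Sigma=\{\gamma:\bE\gamma(\xi)\ge1/2\},\qquad\Sigma_0=\{\gamma:|\gamma[\mu_{B'}]|\ge1/3\}.\]
Call $\Delta\subseteq\Sigma$ \emph{dissociated} if no product of its elements, with exponents in $\{-1,0,1\}$ that are not all zero, lies in $\Sigma_0$. Suppose that such a set has size $n$. Since $|\bE\gamma(z)|\le3^{-n}$ for $\gamma\notin\Sigma_0$, expanding the product shows that
\[\bE\prod_{\gamma\in\Delta}\bigl(1+\operatorname{Re}(\omega_\gamma\gamma(z))\bigr)\le2\qquad\text{for any constants with }|\omega_\gamma|\le1.\]
Apply the Gibbs variational inequality to the law of $z$ given $o$, with $\omega_\gamma=\overline{c_\gamma}/2$. Averaging over $o$ and using $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, we find that
\[\frac n8\le\sum_{\gamma\in\Delta}\frac14\bE|c_\gamma|^2\le I(z;o)+\log2\le ms+1,\]
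a contradiction. So a maximal dissociated set $\Delta$ has size less than $n$. Every $\gamma\in\Sigma$ is then an element of $\Sigma_0$ times a product of elements of $\Delta$ with exponents in $\{-1,0,1\}$.

Let $\nu$ be a small absolute multiple of $\kappa^2$. Let $V$ be a regular Bohr set whose frequencies are those of $B$ together with $\Delta$, and whose width is a small multiple of $\nu\rho'/(dn)$. Then $V\subseteq B'$, and its rank and width are as claimed. By \eqref{eq:shift}, every $\gamma\in\Sigma_0$ satisfies $|\gamma(v)-1|\le\nu/2$ on $V$. Therefore $|\gamma(v)-1|\le\nu$ for all $\gamma\in\Sigma$ and $v\in V$.

\emph{Proof of (ii).} We may assume that $h$ is supported in $\Omega$. Expand the $[0,1]$-valued function $q(y)=\sum_xh(x+y)(\tau*\lambda)(x)$ as $\sum_\gamma a_\gamma\gamma(y)$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[\sum_{\gamma\notin\Sigma}|a_\gamma|\le2^{-R}(|\Omega|\,\|\tau\|_\infty)^{1/2}\le2^{-R}e^{r/2}\le\kappa^2/4.\]
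On the unit circle, let $\chi(\zeta)=\max(0,\min(1,2-|\zeta-1|/\nu))$, and write $(\zeta-1)\chi(\zeta)=\sum_{l\in\mathbb Z}b_l\zeta^l$. This function is $O(\nu)$, is $O(1)$-Lipschitz, and is supported on an arc of length $O(\nu)$. Hence $\sum_l(1+\nu^2l^2)|b_l|^2\ll\nu^3$, and the Cauchy--Schwarz inequality gives $\sum_l|b_l|\ll\nu$. For $v\in V$,
\[q(v)-q(0)=\sum_lb_l\,q(lv)+\sum_\gamma a_\gamma(\gamma(v)-1)\bigl(1-\chi(\gamma(v))\bigr).\]
The terms with $\gamma\in\Sigma$ vanish, so $|q(v)-q(0)|\le O(\nu)+\kappa^2/2\le\kappa^2$. Averaging over $v$ proves (ii).

\emph{Proof of (iii).} Apply (i) to $h$ and to $h_V$, and apply (ii) to $P$.
\end{proof}

\section{Bohr sets}\label{app:bohr}

Let $\Gamma$ be a set of $d\ge1$ characters of $G$ and let $\rho\in(0,2]$. The \emph{Bohr set} with frequencies $\Gamma$, \emph{rank} $d$ and \emph{width} $\rho$ is
\[B=\{x\in G:|\gamma(x)-1|\le\rho\text{ for all }\gamma\in\Gamma\}.\]
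The \emph{dilate} $B_\delta$ is obtained by replacing $\rho$ with $\delta\rho$, so that $B_\delta+B_{\delta'}\subseteq B_{\delta+\delta'}$. Following Bourgain \cite{bourgain}, we call $B$ \emph{regular} if $\bigl||B_{1+\delta}|/|B|-1\bigr|\le12d|\delta|$ whenever $|\delta|\le1/(12d)$. We use two standard facts, which can be found in \cite[\S4]{ss}: every Bohr set has a regular dilate $B_\delta$ with $\delta\in[1/2,1]$, and
\begin{equation}\label{eq:size}
|B|\ge(\rho/2\pi)^d|G|.
\end{equation}

Let $B$ be regular and let $\eta\in(0,1]$. An \emph{$\eta$-narrow dilate} of $B$ is a regular Bohr set $B'=B_\delta$ with $\eta/(96d)\le\delta\le\eta/(48d)$. Such a dilate exists, and it satisfies $|B+4B'|\le(1+\eta)|B|$. When $\eta=1$, we simply call it \emph{narrow}. Regularity also gives
\begin{equation}\label{eq:shift}
\sum_x|\mu_B(x+v)-\mu_B(x)|\le24d\delta\qquad(v\in B_\delta,\ \delta\le1/(12d)).
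\end{equation}
Finally, since $|G|$ is odd, $2\cdot B$ is the Bohr set with frequencies $x\mapsto\gamma(x/2)$ for $\gamma\in\Gamma$. It has the same rank and width as $B$, and it is regular if $B$ is.

\begin{thebibliography}{99}
\bibitem{afklm} A. Abboud, N. Fischer, Z. Kelley, S. Lovett and R. Meka, \emph{New graph decompositions and combinatorial Boolean matrix multiplication algorithms}, STOC 2024.
\bibitem{behrend} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA 32 (1946).
\bibitem{beker} A. Beker, \emph{The Erdős--Moser sum-free set problem via improved bounds for $k$-configurations}, arXiv:2501.10203.
\bibitem{bourgain} J. Bourgain, \emph{On triples in arithmetic progression}, Geom. Funct. Anal. 9 (1999).
\bibitem{chang} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. 113 (2002).
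\bibitem{cs} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. 20 (2010).
\bibitem{dousse} J. Dousse, \emph{On a generalisation of Roth's theorem for arithmetic progressions and applications to sum-free subsets}, Math. Proc. Cambridge Philos. Soc. 155 (2013).
\bibitem{erdos} P. Erdős, \emph{Extremal problems in number theory}, Proc. Sympos. Pure Math. 8 (1965).
\bibitem{fei} Y. Fei, \emph{Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma}, arXiv:2611.38354.
\bibitem{fhhk} Y. Filmus, H. Hatami, K. Hosseini and E. Kelman, \emph{Sparse graph counting and Kelley--Meka bounds for binary systems}, arXiv:2311.12248.
\bibitem{green} B. Green, \emph{Counting sets with small sumset, and the clique number of random Cayley graphs}, Combinatorica 25 (2005).
\bibitem{hkl} K. Hosseini, Z. Kelley and S. Lovett, \emph{Improvements and barriers on the Bogolyubov--Ruzsa theorem}, arXiv:2612.03344.
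\bibitem{klm} Z. Kelley, S. Lovett and R. Meka, \emph{Explicit separations between randomized and deterministic for number-on-forehead communication}, STOC 2024.
\bibitem{km} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, FOCS 2023.
\bibitem{montanari} A. Montanari, \emph{Estimating random variables from random sparse observations}, European Trans. Telecommun. 19 (2008).
\bibitem{raghavan} R. Raghavan, \emph{Improved bounds for 3-progressions}, arXiv:2603.27045.
\bibitem{rt} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, SODA 2012.
\bibitem{ruzsa} I. Z. Ruzsa, \emph{Sum-avoiding subsets}, Ramanujan J. 9 (2005).
\bibitem{sanders-other} T. Sanders, \emph{On certain other sets of integers}, J. Anal. Math. 116 (2012).
\bibitem{sanders-br} T. Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE 5 (2012).
\bibitem{sanders-em} T. Sanders, \emph{The Erdős--Moser sum-free set problem}, Canad. J. Math. 73 (2021).
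\bibitem{ss} T. Schoen and O. Sisask, \emph{Roth's theorem for four variables and additive structures in sums of sparse sets}, Forum Math. Sigma 4 (2016), arXiv:1408.2568.
\bibitem{shao} X. Shao, \emph{Finding linear patterns of complexity one}, Int. Math. Res. Not. (2015).
\bibitem{ssv} B. Sudakov, E. Szemerédi and V. H. Vu, \emph{On a question of Erdős and Moser}, Duke Math. J. 129 (2005).
\bibitem{zhi} Y. Zhi, \emph{Branch-sensitive density increments for $k$-configurations}, arXiv:2610.03750.
\end{thebibliography}

\end{document}
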